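\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prm}{par}

\title{Non-Schur roots and universal extensions}
\author{Claude}
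\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the roots of a quiver whose general indecomposable representation $M$ has an exceptional representation $I$ as both a proper subrepresentation and a quotient, with $\Ext^1(M,I)=0$. They are precisely the roots that are not multiples of Schur roots. For each such root of each quiver, Ringel's one-sided universal extension functor therefore produces a family of indecomposables with the full number of parameters given by Kac's theorem. This settles the existence problem for indecomposables obtained from Ringel's functors, which Franzen and Weist raised and treated for certain roots on three vertices. It also shows that every non-Schur real root representation is a universal extension of a smaller indecomposable.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

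Fix a finite quiver $Q=(Q_0,Q_1,s,t)$, possibly with loops and oriented cycles, and a dimension vector $\alpha$. The isomorphism classes of complex representations of dimension $\alpha$ are the orbits of $G(\alpha)=\prod_i\mathrm{GL}_{\alpha_i}(\C)$ on the vector space $\Rep(Q,\alpha)$. Put
\begin{equation*}
\langle\alpha,\beta\rangle=\sum_{i\in Q_0}\alpha_i\beta_i-\sum_{a\in Q_1}\alpha_{s(a)}\beta_{t(a)},\qquad
(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle,\qquad
p(\alpha)=1-\langle\alpha,\alpha\rangle.
\end{equation*}
By Kac's theorem \cite{Kac82,Kac83}, the set $\Ind(\alpha)\subset\Rep(Q,\alpha)$ of indecomposables is non-empty exactly when $\alpha$ is a positive root, and it then depends on $p(\alpha)$ parameters.

The theorem does not say what these indecomposables look like. A root is \emph{Schur} if it is the dimension vector of a \emph{brick}, that is, a representation with endomorphism ring $\C$. In that case a general point of $\Rep(Q,\alpha)$ is indecomposable and Schofield's theory \cite{Sch} applies. For the other roots, the indecomposables lie in a proper closed subvariety.

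The standard way to construct them is due to Ringel \cite{Rin80}. Let $I$ be \emph{exceptional}, meaning indecomposable with $\Ext^1(I,I)=0$, and let $N$ be indecomposable with $\Hom(I,N)=0$. A basis of $\Ext^1(N,I)$ defines the \emph{universal extension}
\begin{equation}\label{eqn:univ}
0\longrightarrow I^m\longrightarrow M\longrightarrow N\longrightarrow0,\qquad m=\dim\Ext^1(N,I),
\end{equation}
and $M$ is again indecomposable. There is a dual \emph{universal coextension}. If also $\Hom(N,I)=0$, one can perform both operations, which gives Ringel's two-sided functor $\sigma_I$.

The difficulty is to know whether a given root can be reached in this way. For real roots, Ringel asked whether the unique indecomposable always comes from an exceptional representation by a sequence of functors $\sigma_I$. Wiedemann confirmed this for a family of quivers on three vertices \cite{Wie08} and then found a counterexample \cite{Wie09}. Weist \cite{Wei} uses the functors to build tree modules for many non-Schur roots, but needs a suitable input $N$. Franzen and Weist \cite[\S1]{FW} point out that, for a general non-Schur root, it is unclear whether any indecomposable arises from Ringel's construction. They use Schubert calculus to study this for acyclic quivers on three vertices, and obtain $p(\alpha)$-parameter families under a numerical hypothesis and a hypothesis on the existence of bricks.

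In this paper we solve the existence problem for the one-sided functor \eqref{eqn:univ}, for all quivers.

\subsection{Main results}\label{ssec:results}

The extension \eqref{eqn:univ} enlarges the endomorphism ring exactly when $m\geq1$ and $\Hom(N,I)\neq0$. We look for the following slightly stronger situation.

\begin{dfn}\label{dfn:foot}
A \emph{foot} of an indecomposable representation $M$ is an exceptional representation $I$ such that
\begin{itemize}
\item $I$ is isomorphic both to a proper subrepresentation and to a quotient of $M$,
\item $\Ext^1(M,I)=0$.
\end{itemize}
A \emph{head} is defined in the same way, with $\Ext^1(I,M)=0$ as the second condition.
\end{dfn}

We say that a property holds for \emph{almost every} $M\in\Ind(\alpha)$ if the exceptions depend on fewer than $p(\alpha)$ parameters. For a real root this means that there are no exceptions.

\begin{thm}\label{thm:main}
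The following are equivalent for a positive root $\alpha$ of $Q$.
\begin{enumerate}
\item The root $\alpha$ is not of the form $n\beta$ with $n\geq1$ and $\beta$ a Schur root.
\item There is an exceptional representation which is a foot of almost every $M\in\Ind(\alpha)$.
\item There is an exceptional representation which is a head of almost every $M\in\Ind(\alpha)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The only non-Schur roots excluded by (1) are the proper multiples of isotropic Schur roots. Note also that the main point of (2) is the vanishing of $\Ext^1(M,I)$. Any indecomposable that is not a brick has a brick as both a proper subrepresentation and a quotient, namely the image of a nonzero endomorphism of least rank (see \cite{Rin83}).
\end{rmk}

A foot exhibits $M$ as a universal extension. Thus the inputs required by Ringel's functor exist, and there are as many of them as Kac's theorem allows.

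\begin{thm}\label{thm:family}
Let $\alpha$ and $I$ be as in Theorem~\ref{thm:main}(2), let $\gamma$ be the dimension vector of $I$, and put $b=\langle\alpha,\gamma\rangle$. Then $b\geq1$, and there is an integer $m$ with $1\leq m\leq(\alpha,\gamma)$ such that
\begin{equation*}
\cY_m=\{N\in\Ind(\alpha-m\gamma)\mid \Hom(I,N)=0,\ \dim\Hom(N,I)=b\}
\end{equation*}
depends on exactly $p(\alpha)$ parameters. The universal extensions $M$ of the $N\in\cY_m$ form a $p(\alpha)$-parameter family in $\Ind(\alpha)$, and $\dim\End(M)=\dim\End(N)+mb$.
\end{thm}

\begin{rmk}
The inequality $(\alpha,\gamma)>0$ leaves few candidates for $I$. Suppose that $\alpha$ is imaginary, and write $\alpha=w\beta$ with $w$ in the Weyl group and $\beta$ in the fundamental set. Then $(\beta,w^{-1}\gamma)>0$, so $\gamma$ is one of the $\ell(w)$ positive roots that $w^{-1}$ makes negative. In \cite{FW} the exceptional representation is taken from the canonical decomposition of $\alpha$; we do not impose this.
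\end{rmk}

For real roots we obtain a one-sided statement which holds without exception, and in particular for the example of \cite{Wie09}.

\begin{cor}\label{cor:real}
Let $M$ be the indecomposable representation of a non-Schur real root. Then $M$ is a universal extension of an indecomposable with smaller dimension vector and smaller endomorphism ring. It is also a universal coextension of such an indecomposable.
\end{cor}

In general no foot is also a head, as Example~\ref{exm:four} shows. In the first non-Schur case, however, we recover the two-sided functor.

\begin{cor}\label{cor:two}
Suppose that $\alpha$ is not a multiple of a Schur root, and that $\dim\End(M)=2$ for almost every $M\in\Ind(\alpha)$. Then there is an exceptional $I$ such that almost every $M\in\Ind(\alpha)$ is isomorphic to $\sigma_I(N)$ for some brick $N$.
\end{cor}

Our results concern a single application of the functor. They do not give a full recursion down to bricks, and they do not prove Ringel's conjecture that every root is the dimension vector of an indecomposable tree module. We explain the obstacle in \S\ref{ssec:iterate}.

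\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the facts we need on universal extensions and on the moment map. Following Crawley-Boevey \cite{CB01} and Crawley-Boevey--Van den Bergh \cite{CBV}, we study indecomposables by lifting them to a deformed preprojective algebra.

In Section~\ref{sec:foot} we use such a lift to filter the radical of $\End(M)$. The last nonzero term of the filtration yields a foot, which establishes Theorem~\ref{thm:main}.

Theorem~\ref{thm:family} and the two corollaries are proved in Section~\ref{sec:app}, which ends with an example and a conjecture.

\subsection{Notation}\label{ssec:notation}

Representations are complex and finite-dimensional. A root $\alpha$ is \emph{real}, \emph{isotropic} or \emph{anisotropic} according as $p(\alpha)$ is $0$, $1$ or greater than $1$. We write $\alpha\cdot\beta=\sum_i\alpha_i\beta_i$.

Let $\cX\subset\Rep(Q,\alpha)$ be constructible and $G(\alpha)$-stable, and let $\cX_{(d)}$ be the union of its $d$-dimensional orbits. The \emph{number of parameters} of $\cX$ is
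\begin{equation*}
\prm(\cX)=\max_d\,(\dim\cX_{(d)}-d),\qquad \prm(\varnothing)=-\infty .
\end{equation*}
It is also the least dimension of a constructible subset of $\cX$ that meets every orbit.

Put $\g=\bigoplus_i\End(\C^{\alpha_i})$. For $u\in\g$, $x\in\Rep(Q,\alpha)$ and $y\in\Rep(Q^{\mathrm{op}},\alpha)$ we write
\begin{equation*}
[u,x]_a=u_{t(a)}x_a-x_au_{s(a)},\qquad
[u,y]_a=u_{s(a)}y_a-y_au_{t(a)},\qquad
\tr(yx)=\sum_{a\in Q_1}\tr(y_ax_a).
\end{equation*}

\section{Preliminaries}\label{sec:prelim}

Nothing in this section is new. We include short proofs where our sources do not state the results in the form we use.

\subsection{Universal extensions}

For representations $X$ and $Y$, the spaces $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and cokernel of
\begin{equation}\label{eqn:complex}
\bigoplus_{i\in Q_0}\Hom_\C(X_i,Y_i)\longrightarrow\bigoplus_{a\in Q_1}\Hom_\C(X_{s(a)},Y_{t(a)}),\qquad
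f\longmapsto(f_{t(a)}X_a-Y_af_{s(a)})_a.
\end{equation}
The difference of their dimensions is therefore given by the form $\langle\cdot,\cdot\rangle$. Since $\Ext^2$ vanishes, the class of $X$ with $\Ext^1(X,Y)=0$ is closed under subrepresentations as well as extensions.

If $X,Y$ are indecomposable and $\Ext^1(Y,X)=0$, then any nonzero map $X\to Y$ is injective or surjective \cite[Lem.~4.1]{HR}. In particular an exceptional representation is a brick. Its orbit is open, so there is at most one exceptional representation of each dimension vector.

The next lemma is due to Ringel \cite[\S1]{Rin80}. The splitting argument in its proof is that of \cite{HR}.

\begin{lem}\label{lem:univ}
Let $I$ be exceptional.
\begin{enumerate}
\item Let $M$ be indecomposable with $\Ext^1(M,I)=0$, and suppose that $M$ is not a quotient of a power of $I$. Put $m=\dim\Hom(I,M)$. Then $M$ is the universal extension \eqref{eqn:univ} of an indecomposable $N$ with $\Hom(I,N)=0$. Moreover $\Hom(N,I)=\Hom(M,I)$, and
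\begin{equation*}
\dim\End(M)=\dim\End(N)+m\dim\Hom(M,I).
\end{equation*}
\item Let $N$ be indecomposable with $\Hom(I,N)=0$. Then its universal extension $M$ is indecomposable, and $M$ determines $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $U\subsetneq M$ be the image of the evaluation map $I^m\to M$. As $\Ext^1(M/U,I^m)\to\Ext^1(M/U,U)$ is surjective, $M$ is the pushout along $I^m\to U$ of an extension $M'$ of $M/U$ by $I^m$. This gives an exact sequence
\begin{equation*}
0\longrightarrow I^m\longrightarrow M'\oplus U\longrightarrow M\longrightarrow0,
\end{equation*}
which splits. The indecomposable $M$ is too large to be a summand of $U$, so $U$ is a power of $I$ by the Krull--Schmidt theorem. Since $\Hom(I,U)=\Hom(I,M)$, we have $U\cong I^m$. Put $N=M/U$. Then $\Hom(I,N)=0$ because $\Ext^1(I,I)=0$.

Every map $M\to I$ vanishes on $U$, as otherwise $I$ would be a summand of $M$. Applying $\Hom(-,I)$ now gives $\Hom(N,I)=\Hom(M,I)$ and $\Hom(U,I)\cong\Ext^1(N,I)$, so the extension is universal. Finally, endomorphisms of $M$ preserve $U$, and $\End(M)\to\End(N)$ has kernel $\Hom(M,U)$. This map is surjective because $\Ext^1(M,U)=0$. Hence $\End(N)$ is local and has the stated dimension.

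(2) The subrepresentation $I^m$ is the sum of the images of all maps $I\to M$, so $M$ determines $N$, and a decomposition of $M$ induces one of $N$. If $M$ were decomposable, some nonzero summand would therefore lie in $I^m$. This would give a map $M\to I$ that is nonzero on $I^m$, contradicting the injectivity of $\Hom(I^m,I)\to\Ext^1(N,I)$.
\end{proof}

\begin{lem}\label{lem:foot}
Let $M$ be indecomposable, and let $I$ be an exceptional proper quotient of $M$ with $\Hom(I,M)\neq0$ and $\Ext^1(M,I)=0$. Then Lemma~\ref{lem:univ}(1) applies, and $I$ is a foot of $M$.
\end{lem}

\begin{proof}
If $M$ were a quotient of a power of $I$, then some composite $I\to M\to I$ would be nonzero, hence invertible, and $I$ would be a summand of $M$. So the lemma applies with $m\geq1$, and it embeds $I$ in $M$.
\end{proof}

\subsection{The moment map}

Define $\mu\colon\Rep(Q,\alpha)\times\Rep(Q^{\mathrm{op}},\alpha)\to\g$ by
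\begin{equation*}
\mu(x,y)_i=\sum_{t(a)=i}x_ay_a-\sum_{s(a)=i}y_ax_a.
\end{equation*}
This map is bilinear, and for $u\in\g$ it satisfies
\begin{equation}\label{eqn:moment}
\tr\bigl(u\,\mu(x,y)\bigr)=\tr\bigl(y\,[u,x]\bigr)=-\tr\bigl([u,y]\,x\bigr).
\end{equation}
For $\lambda\in\C^{Q_0}$, the points of $\mu^{-1}(\lambda)$ are the modules of dimension $\alpha$ over the deformed preprojective algebra $\Pi^\lambda$. Write $\pi\colon\mu^{-1}(\lambda)\to\Rep(Q,\alpha)$ for the projection $(x,y)\mapsto x$.

\begin{dfn}
Let $R_\lambda$ be the set of positive roots $\beta$ with $\lambda\cdot\beta=0$. A root $\beta\in R_\lambda$ belongs to $\Sigma_\lambda$ if $p(\beta)>\sum_kp(\beta_k)$ whenever $\beta=\beta_1+\dots+\beta_r$ with $r\geq2$ and all $\beta_k\in R_\lambda$.
\end{dfn}

\begin{thm}\label{thm:cb}
The following hold for any $\lambda$.
\begin{enumerate}
\item \textup{\cite[Thm.~3.3]{CB01}} A representation $x$ lies in the image of $\pi$ if and only if $\lambda\cdot\beta=0$ for the dimension vector $\beta$ of each of its summands. In that case $\pi^{-1}(x)$ is an affine space of dimension $\dim\Ext^1(x,x)$.
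\item \textup{\cite[Thm.~1.2]{CB01}} The dimension vectors of simple $\Pi^\lambda$-modules are the elements of $\Sigma_\lambda$. If $\alpha\in\Sigma_\lambda$, then $\mu^{-1}(\lambda)$ is reduced and irreducible of dimension $\alpha\cdot\alpha-1+2p(\alpha)$, and its general point is simple.
\item \textup{\cite{CBK}} If $S,S'$ are non-isomorphic simple $\Pi^\lambda$-modules of dimensions $\beta,\beta'$, then $\Ext^1_{\Pi^\lambda}(S,S')$ has dimension $-(\beta,\beta')$.
\item \textup{\cite[Cor.~6.4]{CB03}} Let $S$ be a simple $\Pi^\lambda$-module of dimension $\beta$, and let $\alpha=n\beta$. The points of $\mu^{-1}(\lambda)$ with semisimplification $S^n$ form a set of dimension at most $\alpha\cdot\alpha-1+p(\alpha)-p(\beta)$.
\end{enumerate}
\end{thm}

The orbit of $x$ has dimension $\alpha\cdot\alpha-\dim\End(x)$. By part (1), a constructible $G(\alpha)$-stable subset $\cX$ of the image of $\pi$ therefore satisfies
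\begin{equation}\label{eqn:count}
\dim\pi^{-1}(\cX)=\prm(\cX)+\alpha\cdot\alpha-1+p(\alpha).
\end{equation}

\subsection{Root combinatorics}

From now on $\alpha$ is a positive root. We fix $\lambda$ so that a vector $\beta\in\Z^{Q_0}$ satisfies $\lambda\cdot\beta=0$ if and only if it is a rational multiple of $\alpha$. By Theorem~\ref{thm:cb}(1), the set $\Ind(\alpha)$ lies in the image of $\pi$.

\begin{lem}\label{lem:sigma}
Either $\alpha\in\Sigma_\lambda$, or $\alpha=n\delta$ with $n\geq2$ and $\delta$ an indivisible isotropic root. These cases are mutually exclusive. In the first case, $x$ is indecomposable for a general point $(x,y)\in\mu^{-1}(\lambda)$.
\end{lem}

\begin{proof}
An indivisible $\alpha$ has no proper decomposition in $R_\lambda$, so lies in $\Sigma_\lambda$. This covers the real roots. If $\alpha$ is anisotropic and $\alpha=\beta_1+\dots+\beta_r$ with $\beta_k\in R_\lambda$ and $r\geq2$, then each $\langle\beta_j,\beta_k\rangle$ is a negative integer. Hence
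\begin{equation*}
p(\alpha)-\sum_kp(\beta_k)=1-r-\sum_{j\neq k}\langle\beta_j,\beta_k\rangle\geq(r-1)^2>0 .
\end{equation*}
The remaining roots are the $n\delta$, and these lie outside $\Sigma_\lambda$ since $p(n\delta)=1<np(\delta)$.

Let $\alpha\in\Sigma_\lambda$. The indecomposable summands of a point in the image of $\pi$ have dimension vectors in $R_\lambda$. By Kac's theorem and the definition of $\Sigma_\lambda$, the decomposable points of the image depend on fewer than $p(\alpha)$ parameters. By \eqref{eqn:count} and Theorem~\ref{thm:cb}(2), their preimage is not dense.
\end{proof}

\section{The exceptional subrepresentation}\label{sec:foot}

In this section we prove Theorem~\ref{thm:main}. We first treat $\alpha\in\Sigma_\lambda$, and deduce the isotropic multiples in \S\ref{ssec:isotropic}.

\subsection{Subrepresentations in families}

Let $M$ be the representation given by $x$, and let $K\subset M$ be a subrepresentation. Dualising \eqref{eqn:complex} by the trace pairing gives
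\begin{equation}\label{eqn:dual}
\Ext^1(K,M/K)^*\cong\{\eta\in\Rep(Q^{\mathrm{op}},\alpha)\mid \mu(x,\eta)=0,\ \eta(K)=0,\ \eta(M)\subset K\}.
\end{equation}
If $K$ deforms along with $(x,y)$, then each such $\eta$ comes from an endomorphism of $M$.

\begin{ppn}\label{ppn:conormal}
Let $\cU$ be a smooth open subscheme of $\mu^{-1}(\lambda)$. Let $\mathcal{K}$ be a $Q_0$-graded subbundle of the trivial bundle $\cU\times\bigoplus_i\C^{\alpha_i}$, whose fibre over each point $(x,y)$ is stable under $x$. Fix $(x,y)\in\cU$, with underlying representation $M$ and fibre $K$. Then every $\eta$ in the space \eqref{eqn:dual} is of the form $[u,y]$ with $u\in\End(M)$.
\end{ppn}

\begin{proof}
The tangent space to $\cU$ at $(x,y)$ is the kernel of
\begin{equation*}
d\mu(\xi,\zeta)=\mu(\xi,y)+\mu(x,\zeta).
\end{equation*}
Near $(x,y)$ there is a morphism $g$ to $G(\alpha)$, with $g(x,y)=1$, that carries $K$ to the fibres of $\mathcal{K}$. For nearby $(x',y')$, the representation $g(x',y')^{-1}\cdot x'$ preserves $K$. Differentiating along a tangent vector $(\xi,\zeta)$, we find that $\xi=[v,x]+\xi'$ for some $v\in\g$ and some $\xi'$ preserving $K$.

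By \eqref{eqn:moment} we have $\tr(\eta\,[v,x])=\tr(v\,\mu(x,\eta))=0$. Each $\eta_a\xi'_a$ has image in $K$ and vanishes on $K$, so it has trace zero. Thus the linear form $(\xi,\zeta)\mapsto\tr(\eta\xi)$ vanishes on $\ker d\mu$, and so factors through $d\mu$. This means that there is a $u\in\g$ such that
\begin{equation*}
\tr(\eta\xi)=-\tr\bigl(u\,d\mu(\xi,\zeta)\bigr)=\tr\bigl([u,y]\,\xi\bigr)-\tr\bigl(\zeta\,[u,x]\bigr)
\end{equation*}
for all $\xi$ and $\zeta$. Hence $[u,x]=0$ and $\eta=[u,y]$.
\end{proof}

\subsection{Filtering the radical}

Let $(x,y)\in\mu^{-1}(\lambda)$, and suppose that the underlying representation $M$ is indecomposable but not a brick. Then $\End(M)=\C\oplus J$, where the radical $J$ is nonzero and nilpotent. Starting from $B_0=J$, we define
\begin{equation}\label{eqn:filtration}
K_k=\bigcap_{u\in B_k}\ker u,\qquad B_{k+1}=\{u\in J\mid [u,y](K_k)=0\}.
\end{equation}
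Each $K_k$ is a subrepresentation of $M$. If one thinks of $y$ as a connection on $M$, the next lemma says that the $K_k$ are Griffiths transverse, like the filtrations of \cite{Sim}.

\begin{lem}\label{lem:filtration}
For all $k\geq0$ we have $B_{k+1}\subset B_k$ and $K_k+y(K_k)\subset K_{k+1}$. If $(x,y)$ is a simple $\Pi^\lambda$-module, then there is an $\ell\geq0$ with $B_\ell\neq0$ and $B_{\ell+1}=0$.
\end{lem}

\begin{proof}
Clearly $B_1\subset B_0$. If $B_k\subset B_{k-1}$ then $K_k\supset K_{k-1}$, and so $B_{k+1}\subset B_k$. This proves the first inclusion by induction.

Let $u\in B_{k+1}$. Then $u$ vanishes on $K_k$, since $u\in B_k$. It also commutes with $y$ on $K_k$, so it vanishes on $y(K_k)$. This proves the second inclusion.

Suppose that $B_{k+1}=B_k\neq0$. Then $K_{k+1}=K_k$, so $K_k$ is stable under both $x$ and $y$. It is proper because $B_k\neq0$. It is nonzero because it contains $K_0$, and $K_0\neq0$ as $J$ is nilpotent. So $(x,y)$ is not simple. For a simple module, the $B_k$ must therefore decrease strictly until they vanish.
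\end{proof}

\subsection{Roots in \texorpdfstring{$\Sigma_\lambda$}{Sigma}}

We now combine the two previous results.

\begin{ppn}\label{ppn:sigma}
Let $\alpha\in\Sigma_\lambda$ be a non-Schur root. Then there are an exceptional representation $I$ and a dense open subset of $\mu^{-1}(\lambda)$ on which $x$ is indecomposable and has $I$ as a foot. Consequently, $I$ is a foot of almost every $M\in\Ind(\alpha)$.
\end{ppn}

\begin{proof}
By Theorem~\ref{thm:cb}(2) and Lemma~\ref{lem:sigma}, there is a smooth dense open $\cU\subset\mu^{-1}(\lambda)$ on which $(x,y)$ is simple and $x$ is indecomposable. No such $x$ is a brick, so \eqref{eqn:filtration} is defined at every point of $\cU$.

We have $B_0=\{u\in\g\mid[u,x]=0,\ \tr u=0\}$. Thus $B_0$ is the kernel of a map of vector bundles, and it is a subbundle after shrinking $\cU$. Likewise, each term of the sequence $B_0,K_0,B_1,K_1,\dots$ is the kernel of a map of vector bundles once its predecessor is a subbundle. By Lemma~\ref{lem:filtration} only boundedly many terms matter. We may therefore assume that they are all subbundles, and that $\ell$ is constant on $\cU$.

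Fix $(x,y)\in\cU$ with underlying representation $M$, and put
\begin{equation*}
B=B_\ell,\qquad K=K_\ell,\qquad V=M/K.
\end{equation*}
Both $K$ and $V$ are nonzero. A basis $u_1,\dots,u_r$ of $B$ defines an embedding $V\hookrightarrow M^r$.

We first show that $\Ext^1(K,V)=0$. Let $\eta$ lie in the space \eqref{eqn:dual}. By Proposition~\ref{ppn:conormal} we have $\eta=[u,y]$ with $u\in\End(M)$, and after subtracting a scalar we may take $u\in J$. Since $\eta(K)=0$, the element $u$ lies in $B_{\ell+1}=0$. Hence $\eta=0$.

Next we show that $\Ext^1(M,V)=0$. For $j\geq0$, let $L_j\subset M$ be the common kernel of all products of $j$ elements of $B$. Then $L_0=0$ and $L_1=K$, and $L_j=M$ for large $j$ because $J$ is nilpotent. For $j\geq1$, the maps $u_1,\dots,u_r$ induce an embedding
\begin{equation*}
L_{j+1}/L_j\hookrightarrow(L_j/L_{j-1})^r.
\end{equation*}
By induction, every factor of this filtration of $M$ embeds in a power of $K$. The vanishing of $\Ext^1(-,V)$ passes to subrepresentations and extensions, so $\Ext^1(M,V)=0$.

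Now let $I$ be an indecomposable summand of $V$. It is a proper quotient of $M$, and $\Ext^1(M,I)=0$. Since $I$ embeds in $M^r$, we have $\Hom(I,M)\neq0$ and $\Ext^1(I,I)=0$. By Lemma~\ref{lem:foot}, $I$ is a foot of $M$.

There are finitely many exceptional representations of dimension at most $\alpha$, and having a given one as a foot is a constructible condition on $x$. As $\cU$ is irreducible, a single $I$ works on a dense open subset. Let $\cX\subset\Ind(\alpha)$ be the set of indecomposables that do not have this $I$ as a foot. Then $\dim\pi^{-1}(\cX)<\alpha\cdot\alpha-1+2p(\alpha)$, and \eqref{eqn:count} gives $\prm(\cX)<p(\alpha)$.
\end{proof}

\subsection{Multiples of isotropic roots}\label{ssec:isotropic}

Let $\delta$ be an indivisible isotropic root and let $\alpha=n\delta$ with $n\geq2$. Then $\delta\in\Sigma_\lambda$. We write $\mu_\delta$ for the moment map in dimension $\delta$.

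\begin{lem}\label{lem:isotropic}
The root $\alpha$ is not Schur. Moreover, let $\mathcal{G}\subset\Ind(\delta)$ be a $G(\delta)$-stable constructible subset whose preimage in $\mu_\delta^{-1}(\lambda)$ is dense. Then almost every $M\in\Ind(\alpha)$ has a filtration whose factors are all isomorphic to a single $N\in\mathcal{G}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sigma} and Theorem~\ref{thm:cb}(2), every finite-dimensional simple $\Pi^\lambda$-module has dimension $\delta$. Since $(\delta,\delta)=0$, Theorem~\ref{thm:cb}(3) shows that there are no extensions between non-isomorphic simples. Any lift of an $M\in\Ind(\alpha)$ is an indecomposable $\Pi^\lambda$-module, so its composition factors are all isomorphic to one simple $S$. In particular $S$ is both a submodule and a quotient of the lift, so $M$ is not a brick. Also $M$ is filtered by copies of the representation underlying $S$.

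Every point of $\mu_\delta^{-1}(\lambda)$ is simple, so its orbit has dimension $\delta\cdot\delta-1$. The variety itself is irreducible of dimension $\delta\cdot\delta+1$. Hence the simples whose underlying representation lies outside $\mathcal{G}$ depend on at most one parameter.

Let $\cX\subset\Ind(\alpha)$ be the constructible set of indecomposables with no filtration as in the statement. Each point of $\pi^{-1}(\cX)$ has semisimplification $S^n$, with $S$ one of these simples. Theorem~\ref{thm:cb}(4) gives
\begin{equation*}
\dim\pi^{-1}(\cX)\leq1+(\alpha\cdot\alpha-1).
\end{equation*}
Since $p(\alpha)=1$, it follows from \eqref{eqn:count} that $\prm(\cX)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). If $\alpha\in\Sigma_\lambda$, then (2) is Proposition~\ref{ppn:sigma}. Otherwise $\alpha=n\delta$ as above, and $\delta$ is not Schur. Apply Proposition~\ref{ppn:sigma} to $\delta$, and let $\mathcal{G}$ consist of the indecomposables that have the resulting $I$ as a foot. If $M$ is filtered by copies of some $N\in\mathcal{G}$, then $\Ext^1(M,I)=0$, and $N$ is both a subrepresentation and a quotient of $M$. So $I$ is a foot of $M$, and (2) follows from Lemma~\ref{lem:isotropic}.

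Now suppose that (1) fails, say $\alpha=n\beta$ with $\beta$ Schur. A foot is the image of a nonzero non-invertible endomorphism, so a brick has no foot. If $\alpha$ is Schur, then the bricks depend on $p(\alpha)$ parameters and (2) fails. This covers real $\beta$, where $n=1$, and anisotropic $\beta$, whose multiples are Schur by \cite[\S3]{Sch}.

It remains to treat isotropic $\beta$ and $n\geq2$. By Lemma~\ref{lem:isotropic}, the Schur root $\beta$ is indivisible, and almost every $M\in\Ind(\alpha)$ is filtered by copies of a brick $N$ of dimension $\beta$. If $I$ were a foot of such an $M$, we would have
\begin{equation*}
\Ext^1(N,I)=0,\qquad\Hom(I,N)\neq0,\qquad\Hom(N,I)\neq0.
\end{equation*}
A nonzero map $I\to N$ is then injective or surjective, so one of the composites $N\to I\to N$ and $I\to N\to I$ is nonzero. Both representations are bricks, and hence $N\cong I$. This is impossible because $\beta$ is not real. So (1) and (2) are equivalent.

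Finally, vector space duality exchanges $Q$ with $Q^{\mathrm{op}}$ and feet with heads. It preserves Schur roots and numbers of parameters, so (1) and (3) are equivalent as well.
\end{proof}

\section{Families and real roots}\label{sec:app}

We now translate Theorem~\ref{thm:main} into statements about Ringel's functors, and show where it stops.

\subsection{Families of universal extensions}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
If $I$ is a foot of $M\in\Ind(\alpha)$, then $b=\dim\Hom(M,I)\geq1$. For $m\geq1$, let $\cX_m$ be the set of such $M$ with $\dim\Hom(I,M)=m$. Only finitely many $\cX_m$ are non-empty, so one of them has $\prm(\cX_m)=p(\alpha)$. Fix this $m$.

Every $N\in\cY_m$ satisfies
\begin{equation*}
\dim\Ext^1(N,I)=b-\langle\alpha-m\gamma,\gamma\rangle=m .
\end{equation*}
By Lemma~\ref{lem:univ}(2), universal extension is thus an injection from the isomorphism classes in $\cY_m$ to those in $\Ind(\alpha)$. Let $\cX$ be its image. By Lemmas~\ref{lem:univ}(1) and~\ref{lem:foot} we have $\cX\supset\cX_m$, so $\prm(\cX)=p(\alpha)$. Each $M\in\cX$ satisfies the hypotheses of Lemma~\ref{lem:univ}(1), which gives the formula for $\dim\End(M)$.

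The pairs $(N,M)$ related by \eqref{eqn:univ} form a constructible subset of $\cY_m\times\cX$, which induces a bijection between the orbits on the two sides. Given a constructible set that meets every orbit on one side, we can cut down its preimage to a constructible set of the same dimension that still surjects onto it. The projection of this set meets every orbit on the other side. Hence $\prm(\cY_m)=\prm(\cX)=p(\alpha)$.

Kac's theorem for the root $\alpha-m\gamma$ now gives
\begin{equation*}
p(\alpha)=\prm(\cY_m)\leq p(\alpha-m\gamma)=p(\alpha)+m(\alpha,\gamma)-m^2,
\end{equation*}
so $m\leq(\alpha,\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
A real root is indivisible, so a non-Schur real root satisfies Theorem~\ref{thm:main}(1). As $p(\alpha)=0$, the unique indecomposable has a foot and a head. Now apply Lemmas~\ref{lem:univ}(1) and~\ref{lem:foot}, together with their duals.
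\end{proof}

\subsection{The two-sided functor}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Almost every $M$ has a fixed foot $I$, a fixed head, and a one-dimensional radical $J$. The foot and the head are both images of nonzero elements of $J$, so they are isomorphic. Thus $\Ext^1(M,I)=\Ext^1(I,M)=0$.

By the dimension formula in Lemma~\ref{lem:univ}(1), $M$ is the universal extension of a brick $N'=M/I$. We have $\Ext^1(I,N')=0$ because $N'$ is a quotient of $M$. Also $N'$ does not embed in a power of $I$, because $\Ext^1(N',I)\neq0$. By the dual lemma, $N'$ is the universal coextension of a brick $N\subset N'$ with $\Hom(N,I)=0$. Finally $\Hom(I,N)\subset\Hom(I,N')=0$, so $M\cong\sigma_I(N)$.
\end{proof}

The next example shows that the two vanishing conditions cannot be imposed together in general. It is modelled on Wiedemann's counterexample \cite{Wie09}.

\begin{exm}\label{exm:four}
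Let $Q$ have vertices $0,1,2,3$ and arrows $0\to1$, $1\to2$, $1\to3$, $2\to0$, $3\to0$. The vector $\alpha=(1,4,3,3)$ satisfies $\langle\alpha,\alpha\rangle=1$. Let $M$ have bases
\begin{equation*}
z;\qquad a_1,a_2,a_3,a_4;\qquad b_1,b_2,b_3;\qquad c_1,c_2,c_4
\end{equation*}
at the four vertices. The five arrows act, in order, by
\begin{equation*}
z\mapsto a_3+a_4,\qquad a_k\mapsto b_k\ (k\neq4),\qquad a_k\mapsto c_k\ (k\neq3),\qquad b_1\mapsto z,\qquad c_2\mapsto z,
\end{equation*}
and they kill the other basis vectors. Let $I$ be the span of $a_3,b_3$, let $I'$ be the span of $a_4,c_4$, and put $K=I+I'+\C z$. Then $M/K\cong E^2$, where $E$ is the exceptional representation of dimension $(0,1,1,1)$.

Let $u$ be an endomorphism with $u(z)=0$. Then $u(M_2)$ is killed by the arrow $2\to0$ and $u(M_3)$ is killed by $3\to0$. This forces $u(M_1)\subset\C a_3+\C a_4$, and hence $u(M)\subset I\oplus I'$. Since $b_3$ and $c_4$ lie in the subrepresentation generated by $z$, they are killed by $u$, and it follows that $u(a_3)=u(a_4)=0$. Therefore
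\begin{equation*}
\End(M)=\C\oplus\Hom(E^2,I\oplus I')
\end{equation*}
is local of dimension five, and $M$ is a real root representation.

Up to isomorphism, the indecomposable images of nilpotent endomorphisms are $I$, $I'$ and $E$. The description of $\End(M)$ and the form $\langle\cdot,\cdot\rangle$ give the following dimensions.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$S$ & $\Hom(M,S)$ & $\Ext^1(M,S)$ & $\Hom(S,M)$ & $\Ext^1(S,M)$\\\hline
$I$ or $I'$ & $2$ & $0$ & $1$ & $1$\\
$E$ & $2$ & $1$ & $2$ & $0$\\\hline
\end{tabular}
\end{center}
So the feet of $M$ are $I$ and $I'$, while its only head is $E$.
\end{exm}

\subsection{Iterating the construction}\label{ssec:iterate}

The set $\cY_m$ of Theorem~\ref{thm:family} depends on $p(\alpha)$ parameters, whereas $\Ind(\alpha-m\gamma)$ depends on $p(\alpha)+m((\alpha,\gamma)-m)$. Unless $m=(\alpha,\gamma)$, the members of $\cY_m$ are therefore special among the indecomposables of their dimension, and Theorem~\ref{thm:main} says nothing about them.

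In Example~\ref{exm:four} one can nevertheless continue. There $M$ is obtained from the simple representation at vertex $0$ by a universal coextension along $E$, followed by universal extensions along $I'$ and $I$. We expect the same behaviour in general, but have no proof.

\begin{con}
Let $\alpha$ be a positive root that is not a proper multiple of an isotropic root. Then almost every $M\in\Ind(\alpha)$ is obtained from a brick by a finite sequence of universal extensions and coextensions along exceptional representations.
\end{con}

\end{document}
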